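\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\conj}[1]{{}^{\sigma}\!#1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

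\begin{document}

\title[A short proof of the Shafarevich conjecture for K3 surfaces]
{A short proof of the cohomological Shafarevich conjecture for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomological Shafarevich conjecture for K3 surfaces says that, over a
finitely generated field of characteristic $0$, only finitely many K3 surfaces
have second cohomology unramified on a given model of the field. Takamatsu
proved it, extending work of Andr\'e and She. We give a shorter proof, which
uses neither moduli spaces nor Shimura varieties and does not pass through the
polarized case. It rests on the fact that the Clifford algebra of the full K3
lattice is a matrix algebra over $\Z$. This attaches to an unpolarized K3
surface an abelian variety which is canonical up to sign.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Faltings \cite{Fal83} and Zarhin \cite{Zar85}, there are only
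finitely many abelian varieties of given dimension over a number field whose
places of bad reduction lie in a given finite set. The corresponding statement
for K3 surfaces remains true when good reduction is weakened to a condition on
cohomology. Our purpose is to give a simple proof of this result, which is due
to Takamatsu \cite{Tak20}.

\begin{theorem}[see Theorem \ref{main} for the general form]\label{intro}
Let $R$ be a normal domain of finite type over $\Z$ whose fraction field $F$
has characteristic $0$. Up to $F$-isomorphism, only finitely many K3 surfaces
$X$ over $F$ have the following property: for each height $1$ prime
$\mathfrak p$ of $R$, the representation $H^2_{\et}(X_{\overline F},\Q_\ell)$
is unramified at $\mathfrak p$ for some prime number $\ell\notin\mathfrak p$.
\end{theorem}

Its consequences include the Shafarevich conjecture for K3 surfaces in the
usual form, and the finiteness of the twists of a K3 surface split by a given
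finite extension in characteristic $0$ (\cite[Section 6]{Tak20}).

\begin{remark}\label{history}
Let us recall the earlier proofs. Andr\'e \cite{And96} treated polarized K3
surfaces of fixed degree, by applying the Kuga--Satake construction to the
primitive cohomology. To let the degree vary, She \cite{She17} embedded all the
primitive lattices in one unimodular lattice of signature $(n,2)$, and so
mapped all the moduli spaces to one Shimura variety. Orr and Skorobogatov
\cite{OS18} used the same device, following a suggestion of Charles. The proof
in \cite{Tak20} and its extension to hyper-K\"ahler varieties \cite{FLTZ22} are
built on this uniform Kuga--Satake map.

In \cite{Tak20}, one needs the period map over $\Q$, a section of the map from
a $\mathrm{GSpin}$ Shimura variety to an orthogonal one, and bounds, uniform in
the degree, on the indices of level subgroups. The polarized case is proved
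first. The Tate conjecture is then used to bound the Picard lattices, and hence
the degree. Finally, independence of $\ell$ is deduced from the
weight-monodromy theorem for surfaces and from results on traces of inertia.
None of these steps occurs below.
\end{remark}

Our argument works with the whole lattice $L=H^2(X(\C),\Z(1))$. Its signature
$(3,19)$ is unsuitable for Shimura varieties, but it is already even and
unimodular. Its Clifford algebra is therefore $\End(S)$ for a free $\Z$-module
$S$, and the period of $X$ makes $A=S_\R/S$ an abelian variety of dimension
$2^{10}$. The inclusion $L\subset\End(S)$ has three consequences.
\begin{enumerate}
\item Only scalars commute with $L$. So $A$ is canonical up to sign, and, as
$\F_3^\times=\{\pm1\}$, it descends to any field whose Galois group acts
trivially on $L/3L$.
\item An element of inertia acting trivially on $L\otimes\Z_\ell$ acts on
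$T_\ell A$ by a sign. This gives both the good reduction of $A$ and the
independence of $\ell$.
\item The orthogonal projection of $\End(S)$ to $L_\Q$ has denominator dividing
$2^{10}$. It follows that $A$ determines $L$ up to finitely many choices.
\end{enumerate}

As in the earlier proofs, the source of finiteness is Faltings' theorem, and
the link with geometry is the Torelli theorem. We also use Deligne's theorem on
absolute Hodge classes, and the theorem of Borel and Harish-Chandra on closed
orbits. Neither adds to the foundations of \cite{Tak20}: absolute Hodge classes
are used in \cite[Section 5]{MP15} to descend the period map to $\Q$, and
reduction theory underlies the finiteness results on lattices quoted in
\cite[Section 4.3]{Tak20}.

Several ideas are borrowed. The complex structure on $S_\R$ is that of Kuga and
Satake \cite{KS67}, whose arithmetic was first studied by Deligne \cite{Del72}.
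Over $\C$, it is classical to apply their construction to the whole of $H^2$,
and to decompose it up to isogeny by spin representations (see
\cite[Chapter 4]{Huy16}). What we add is the use of the integral spin module,
which yields (1)--(3). Descending by means of a level structure, and proving
good reduction by showing that inertia acts centrally, go back to
\cite[Theorem 8.4.3, Lemma 9.3.1]{And96}; see also
\cite[Section 4.2]{Tak20}, in particular the footnote credited there to the
referee. Other debts are recorded where they arise.

Section \ref{sec:k3} shows that, under a level condition, the Hodge lattice of
a K3 surface determines it up to finite ambiguity. Section \ref{sec:ks}
constructs $A$ and descends it. Section \ref{sec:proof} proves the theorem for
$\ell=3$. Section \ref{sec:indep} proves independence of $\ell$, and Section
\ref{sec:general} deduces the general statement.

\section{K3 surfaces and their Hodge lattices}\label{sec:k3}

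\subsection{Basic definitions and facts}

For a countable subfield $K$ of $\C$ we put $G_K=\Aut(\C/K)$. This group has
fixed field $K$ and maps onto $\Gal(\overline K/K)$, through which it acts on
the \'etale cohomology of $K$-varieties. For a $\Z$-module $M$ we write
$M_\ell=M\otimes\Z_\ell$ and $\widehat M=M\otimes\widehat\Z$. Throughout,
\[
c=\#\GL_{22}(\F_3).
\]
We will use Minkowski's lemma: a finite subgroup of $\GL_r(\Z)$ injects into
$\GL_r(\F_3)$.

\begin{definition}
A \emph{Hodge lattice} is a torsion-free polarizable $\Z$-Hodge structure $M$
of weight $0$, together with a symmetric form $M\otimes M\to\Z$ which is a
morphism of Hodge structures and is non-degenerate over $\Q$. The form need not
be a polarization. For an integer $m\geq1$, an \emph{$m$-projector} of $M$ is a
self-adjoint idempotent endomorphism $e$ of the Hodge structure $M_\Q$ such
that $me(M)\subset M$.
\end{definition}

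All K3 surfaces are projective. If $X$ is a K3 surface over $K\subset\C$, then
\[
L_X=H^2(X(\C),\Z(1)),
\]
with its intersection form, is an even unimodular Hodge lattice of rank $22$,
and $G_K$ acts by isometries on $\widehat L_X=H^2_{\et}(X_\C,\widehat\Z(1))$.
The classes of type $(0,0)$ in $L_X$ form the non-degenerate sublattice
$N=\Pic(X_\C)$. The action of $G_K$ on $N$ has finite image and preserves
ampleness. A \emph{root} is a class in $N$ of square $-2$. The reflections in
roots generate a group $W$ of Hodge isometries of $L_X$. We need three standard
facts about complex K3 surfaces.
\begin{itemize}
\item[(K1)] An ample class has positive square and is orthogonal to no root. If
$x\in N$ has these two properties, then $\pm Wx$ contains exactly one ample
class (\cite[Chapter 8, Sections 1 and 2]{Huy16}).
\item[(K2)] A Hodge isometry $L_X\to L_Y$ carrying some ample class to an ample
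class is induced by a unique isomorphism (the Torelli theorem;
\cite[Chapter 7, Theorem 5.3 and Chapter 15, Proposition 2.1]{Huy16}).
\item[(K3)] The automorphisms fixing a given ample class form a finite group
(\cite[Chapter 5, Proposition 3.3]{Huy16}).
\end{itemize}

\subsection{Finiteness of projectors}

We use the following theorem of Borel and Harish-Chandra
\cite[Theorem 6.9]{BHC62}. \emph{Let $H\subset\GL_{r,\Q}$ be a connected
reductive group, $V$ a representation of $H$ over $\Q$, and $\Lambda\subset V$
a lattice stable under $H(\Z)$. Then each closed $H(\C)$-orbit in $V_\C$ meets
$\Lambda$ in finitely many $H(\Z)$-orbits.} Narasimhan and Nori \cite{NN81}
applied it to the polarizations of an abelian variety, and the next lemma is a
variant of their argument (compare also \cite{LOZ96}).

\begin{lemma}\label{projectors}
Let $M$ be a Hodge lattice and $m\geq1$. Up to conjugation by Hodge isometries
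of $M$, there are only finitely many $m$-projectors of $M$.
\end{lemma}

\begin{proof}
The algebra $B$ of Hodge endomorphisms of $M_\Q$ is semisimple, because $M$ is
polarizable, and it is stable under the adjoint $b\mapsto b^*$ for the given
form. Let $H\subset\GL(M_\Q)$ be the identity component of the algebraic group
$\{u\in B\mid u^*u=1\}$. Over $\C$ it is a product of general linear, special
orthogonal and symplectic groups, so it is reductive. It acts by conjugation on
$B$ and preserves the closed subvariety
\[
Z=\{e\in B_\C\mid e^2=e=e^*\}.
\]

A tangent vector $x$ to $Z$ at $e$ satisfies $x^*=x$ and $xe+ex=x$, whence
$exe=0$. The element $a=xe-ex$ then satisfies $a^*=-a$ and $ae-ea=x$. Thus $x$
is tangent to the $H(\C)$-orbit of $e$. It follows that every orbit is open in
$Z$. Hence there are finitely many orbits, and each is closed. Now apply the
theorem above to $\Lambda=\{b\in B\mid mb(M)\subset M\}$, noting that
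$H(\Z)=H(\Q)\cap\GL(M)$ consists of Hodge isometries.
\end{proof}

\subsection{K3 surfaces with a given Hodge lattice}

The use of the Weyl group in the next proof follows
\cite[Proposition 4.1.2]{She17} and \cite[Section 3]{BLvL20}.

\begin{prop}\label{forms}
Let $E/F$ be a finite Galois extension of countable subfields of $\C$, and let
$L$ be a Hodge lattice. Up to $F$-isomorphism, there are only finitely many K3
surfaces $X$ over $F$ such that $L_X\simeq L$ and $G_E$ acts trivially on
$L_X/3L_X$.
\end{prop}

\begin{proof}
For each such $X$, identify $L_X$ with $L$ by a Hodge isometry. Let $N\subset L$
be the lattice of classes of type $(0,0)$, let $d=|\disc N|$, and let
$\Gamma_X$ be the image of $G_F$ in $\mathrm O(N)$. The order of $\Gamma_X$
divides $c$, by Minkowski's lemma. The orthogonal projection of $L_\Q$ onto
$N_\Q^{\Gamma_X}$ is the projection onto $N_\Q$ followed by averaging over
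$\Gamma_X$, so it is a $cd$-projector. By Lemma \ref{projectors}, after
dividing the surfaces into finitely many families and changing the
identifications, we may assume that $N^{\Gamma_X}$ does not depend on $X$.

Fix one of the surfaces, $X_0$, and the class $h_0$ of an ample line bundle on
it. For any other $X$, the group $\Gamma_X$ fixes $h_0$ and permutes the roots,
so it preserves the set $\pm Wh_0$. By (K1), exactly one class $h$ in this set
is ample on $X_\C$, and so $h$ is fixed by $\Gamma_X$. By (K2), there is an
isomorphism $f\colon X_{0,\C}\to X_\C$ with $f^*h=h_0$. We obtain a map
\[
a\colon G_F\to\Aut(X_{0,\C},h_0),\qquad a(\sigma)=f^{-1}\circ\conj f,
\]
whose target is finite by (K3).

If $\sigma\in G_E$, then $a(\sigma)$ has finite order and acts trivially on
$L/3L$. It is then the identity, by Minkowski's lemma and (K2). So $f$ is fixed
by $G_E$, and $a$ factors through $\Gal(E/F)$. This leaves finitely many
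possibilities for $a$. If $(X,f)$ and $(X',f')$ give the same map $a$, then
$f'\circ f^{-1}$ is fixed by $G_F$, and thus $X\simeq X'$ over $F$.
\end{proof}

\section{The unpolarized Kuga--Satake construction}\label{sec:ks}

\subsection{The construction over $\C$}

Let $X$ be a complex K3 surface. Put $L=L_X$ and $q(v)=(v,v)/2$.

\begin{definition}
A \emph{spin pair} for $X$ consists of a complex abelian variety $A$ of
dimension $2^{10}$ and a morphism of $\Z$-Hodge structures
\[
\iota\colon L\to\End(H_1(A,\Z))
\]
such that $\iota(v)^2=q(v)$ for all $v\in L$. An isomorphism of spin pairs is
an isomorphism of abelian varieties which intertwines the maps $\iota$.
\end{definition}

\begin{prop}\label{spin}
A spin pair $(A,\iota)$ for $X$ exists. Between any two there are exactly two
isomorphisms, which differ by sign. Moreover, $\iota$ is injective, and its
image is primitive in $\End(H_1(A,\Z))$ and generates this ring.
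\end{prop}

\begin{proof}
Let $C$ be the Clifford algebra of $(L,q)$. It is free of rank $2^{22}$, is
generated by $L$, and contains $L$ as a direct summand. Since $L$ is even and
unimodular of even rank, $C$ is an Azumaya algebra over $\Z$
(\cite[Chapter IV, Section 2]{Knu91}). As $\Br(\Z)=0$, we may write
$C=\End(S)$ with $S=\Z^{2^{11}}$.

For a complex structure $J$ on $S_\R$, the parts of $\End(S)_\C$ of type
$(-1,1)$, $(0,0)$ and $(1,-1)$ are the eigenspaces of $[J,-]$ for $2i$, $0$ and
$-2i$. Let $\omega$ span $L^{-1,1}$. The inclusion $L\subset\End(S)$ is
therefore a morphism of Hodge structures if and only if
\begin{equation}\label{eq:J}
[J,\omega]=2i\omega\quad\text{and}\quad[J,L^{0,0}]=0.
\end{equation}

\emph{Existence.} Scale $\omega=x_1+ix_2$ so that the orthogonal real vectors
$x_1,x_2$ satisfy $q(x_1)=q(x_2)=1$, and put $J=x_1x_2\in C_\R$. Then $J^2=-1$
and $J\omega=i\omega=-\omega J$, and $J$ commutes with
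$L^{0,0}=\{x_1,x_2\}^\perp$. So \eqref{eq:J} holds, and it remains to see that
the complex torus $A=(S_\R,J)/S$ is algebraic. Let $P\subset L_\Q$ be the
orthogonal complement of an ample class, and $C^+(P)\subset C_\Q$ its even
Clifford algebra. We have $J\in C^+(P)_\R$. By the theorem of Kuga and Satake
(\cite{KS67}, \cite[Chapter 4, Section 2]{Huy16}), left multiplication by $J$
defines a polarizable Hodge structure on $C^+(P)$. For each $s\in S$, the map
$C^+(P)\to S_\Q$, $z\mapsto zs$, commutes with $J$. Thus the Hodge structure
$S_\Q$ is a quotient of a finite sum of copies of $C^+(P)$, and is polarizable.

\emph{Uniqueness.} In any spin pair $(A',\iota')$, the map $\iota'$ makes
$H_1(A',\Z)$ a module over the matrix ring $C$, free of rank $2^{11}$ over
$\Z$. By Morita equivalence it is isomorphic to $S$, by an isomorphism which is
unique up to sign. The complex structure of $A'$ then becomes a second solution
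$J'$ of \eqref{eq:J}. The real endomorphism $J-J'$ commutes with $\omega$,
$\overline\omega$ and $L^{0,0}$, hence with $C$, so it is a scalar. Since $J$
and $J'$ have trace $0$, they are equal.
\end{proof}

\begin{prop}\label{fibres}
Let $A$ be a complex abelian variety. As $X$ runs over the complex K3 surfaces
having a spin pair of the form $(A,\iota)$, the Hodge lattices $L_X$ fall into
finitely many isomorphism classes.
\end{prop}

\begin{proof}
The form $\tr(xy)$ makes $M=\End(H_1(A,\Z))$ a Hodge lattice, which depends
only on $A$. Taking traces in $\iota(v)\iota(w)+\iota(w)\iota(v)=(v,w)$ gives
\[
\tr(\iota(v)\iota(w))=2^{10}(v,w).
\]
Let $e$ be the orthogonal projection of $M_\Q$ onto the non-degenerate Hodge
substructure $\iota(L_X)_\Q$. Given $x\in M$, unimodularity provides
$v\in L_X$ with $(v,w)=\tr(x\iota(w))$ for all $w\in L_X$, and then
$e(x)=2^{-10}\iota(v)$. So $e$ is a $2^{10}$-projector. Since $\iota(L_X)$ is
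primitive, $L_X$ is isomorphic to $M\cap e(M_\Q)$ with the form
$2^{-10}\tr(xy)$. We conclude by Lemma \ref{projectors}.
\end{proof}

\subsection{The Galois action}

For the rest of this section, $X$ is a K3 surface over a countable field
$K\subset\C$, and $(A,\iota)$ is a spin pair for $X_\C$. We put $L=L_X$ and
$S=H_1(A,\Z)$, so that $\widehat S=\prod_\ell T_\ell A$ and $S/nS=A[n]$. For
$\sigma\in G_K$, we also write $\sigma$ for the natural map
$A(\C)\to(\conj A)(\C)$ and for the map it induces on Tate modules.

\begin{definition}
A \emph{lift} of $\sigma\in G_K$ is a map $g=\phi\circ\sigma\colon A(\C)\to A(\C)$,
where $\phi\colon\conj A\to A$ is an isomorphism of abelian varieties, such
that
\begin{equation}\label{eq:lift}
g\,\iota(v)\,g^{-1}=\iota(\sigma v)\quad\text{in }\End(\widehat S),
\text{ for all }v\in\widehat L.
\end{equation}
\end{definition}

The composite of a lift of $\sigma$ and a lift of $\tau$ is a lift of
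$\sigma\tau$. Lifts exist because of Deligne's theorem on absolute Hodge
classes (\cite[I, Theorem 2.11 and II, 6.25--6.27]{DMOS82}), of which we need
the following part. \emph{If $Y$ is a product of complex abelian varieties and
K3 surfaces, and $\sigma\in\Aut(\C)$, then the natural isomorphism
$H^{2j}_{\et}(Y,\A_f(j))\to H^{2j}_{\et}(\conj Y,\A_f(j))$ carries rational
Hodge classes to rational Hodge classes.}

\begin{lemma}\label{lifts}
For $\sigma\in G_K$ and $v\in\widehat L$, put
$\conj\iota(v)=\sigma\circ\iota(\sigma^{-1}v)\circ\sigma^{-1}$. Then
$(\conj A,\conj\iota|_L)$ is a spin pair for $X_\C$. Consequently $\sigma$ has
exactly two lifts, which differ by sign.
\end{lemma}

\begin{proof}
By the K\"unneth formula and Poincar\'e duality, $\iota$ is a Hodge class on
$X_\C\times A\times A$. By Deligne's theorem, $\conj\iota$ comes from a
morphism of rational Hodge structures $L_\Q\to\End(H_1(\conj A,\Q))$. This
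morphism is integral, because by its definition it is integral over
$\widehat\Z$. Also $\conj\iota(v)^2=q(\sigma^{-1}v)=q(v)$. This proves the
first claim. Condition \eqref{eq:lift} says precisely that $\phi$ is an
isomorphism of spin pairs, so the second claim follows from Proposition
\ref{spin}.
\end{proof}

\begin{lemma}\label{signs}
Let $g=\phi\circ\sigma$ be a lift of $\sigma\in G_K$, and let $\ell$ be a prime
number.
\begin{enumerate}
\item If $\sigma$ acts trivially on $L/3L$, then $g=\pm1$ on $A[3]$.
\item If $\sigma$ acts trivially on $L_\ell$ and on $\Z_\ell(1)$, then
$g=\pm1$ on $T_\ell A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\iota(L)$ generates $\End(S)$. In case (1), \eqref{eq:lift} shows
that $g$ is central in $\End(S/3S)$, so it lies in $\F_3^\times=\{\pm1\}$.

In case (2), for the same reason, $g$ acts on $T_\ell A$ by a scalar
$t\in\Z_\ell^\times$. Take any polarization $\lambda$ of $A$, and let
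$\lambda'$ be the polarization of $A$ corresponding to $\conj\lambda$ under
$\phi$. Let $\psi,\psi'\colon S\times S\to\Z(1)$ be their Riemann forms. On
$T_\ell A$ these are the Weil pairings, so
\[
t^2\psi'(x,y)=\psi'(gx,gy)=\sigma(\psi(x,y))=\psi(x,y).
\]
As a ratio of two Riemann forms, $t^2$ is a positive rational number. Since
$\lambda$ and $\lambda'$ have the same degree, $t^2=1$.
\end{proof}

\subsection{Descent}

We use Weil's descent theorem in the form given in \cite[Theorem 1.1]{Mil99}.
\emph{Let $V$ be a quasi-projective complex variety, and let
$\phi_\sigma\colon\conj V\to V$ $(\sigma\in G_K)$ be isomorphisms with
$\phi_{\sigma\tau}=\phi_\sigma\circ\conj{\phi_\tau}$. If, for some finitely
generated extension $K_1\subset\C$ of $K$, the subfamily indexed by $G_{K_1}$
comes from a model of $V$ over $K_1$, then the whole family comes from a model
over $K$.} The theorem requires $\C$ to have infinite transcendence degree over
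$K$, which holds because $K$ is countable.

\begin{prop}\label{descent}
Let $n\geq3$, and suppose that the lifts of all elements of $G_K$ act on $A[n]$
by $\pm1$. Then the abelian variety $A$ has a model over $K$ for which each
$\sigma\in G_K$ acts on $A(\C)$ by a lift of $\sigma$ that is the identity on
$A[n]$.
\end{prop}

\begin{proof}
Since $n\geq3$, each $\sigma$ has exactly one lift
$g_\sigma=\phi_\sigma\circ\sigma$ that is the identity on $A[n]$. Uniqueness
gives $g_{\sigma\tau}=g_\sigma g_\tau$, that is,
$\phi_{\sigma\tau}=\phi_\sigma\circ\conj{\phi_\tau}$.

Choose a model $A_1$ of $A$, with all $n$-torsion points rational, over a
finitely generated extension $K_1\subset\C$ of $K$. The profinite group
$\Gal(\overline{K_1}/K_1)$ acts continuously on
$\Hom(\widehat L,\End(\widehat S))$. By Lemma \ref{lifts}, the orbit of $\iota$
lies in the countable set $\Hom(L,\End(S))$. A closed subgroup of countable
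index in a profinite group is open, by Baire's theorem. So, after a finite
extension of $K_1$, we may assume that $\iota$ is fixed. The natural action of
$\sigma\in G_{K_1}$ on $A_1(\C)=A(\C)$ is now a lift that is the identity on
$A[n]$, and hence equals $g_\sigma$. Weil's theorem gives the required model.
The origin and the group law descend too, as each $\phi_\sigma$ respects them.
\end{proof}

\section{Proof of the main theorem for $\ell=3$}\label{sec:proof}

\subsection{Statements}

In this section, $R$ is a domain which is smooth over $\Z[1/3]$. We embed its
fraction field $F$ in $\C$.

\begin{theorem}\label{three}
Up to $F$-isomorphism, there are only finitely many K3 surfaces $X$ over $F$
such that $H^2_{\et}(X_{\overline F},\Q_3)$ is unramified at every height $1$
prime of $R$.
\end{theorem}

The arithmetic input consists of three classical theorems.
\begin{itemize}
\item[(A1)] \emph{Hermite--Minkowski.} The group $\pi_1(\Spec R)$ has finitely
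many open subgroups of each index (\cite[Theorem 2.9]{HH09}).
\item[(A2)] \emph{N\'eron--Ogg--Shafarevich.} Let $B$ be an abelian variety
over a discretely valued field, and $\ell$ a prime invertible in the residue
field, which may be imperfect. Then $B$ has good reduction if and only if
$T_\ell B$ is unramified (\cite[Section 7.4, Theorem 5]{BLR90}).
\item[(A3)] \emph{Faltings--Zarhin.} Up to isomorphism, only finitely many
abelian varieties over $F$ of a given dimension have good reduction at all
height $1$ primes of $R$ (\cite[VI, \S1, Theorem 2]{FW92}; for number fields,
\cite{Fal83} and \cite{Zar85}).
\end{itemize}

\subsection{Proof of Theorem \ref{three}}

By (A1), the intersection of the open subgroups of index at most $c$ in
$\pi_1(\Spec R)$ is open and normal. Let $\Spec R'\to\Spec R$ be the
corresponding connected finite \'etale cover, and $E\subset\C$ the fraction
field of $R'$.

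Let $X$ be as in the theorem. Since $3$ is invertible in $R$, both $\Z_3(1)$
and $(L_X)_3$ are unramified at the height $1$ primes of $R$. By
Zariski--Nagata purity, the Galois action on $L_X/3L_X\simeq\F_3^{22}$ factors
through $\pi_1(\Spec R)$. Its kernel has index at most $c$, so $G_E$ acts
trivially on $L_X/3L_X$.

Let $(A,\iota)$ be a spin pair for $X_\C$. By Lemma \ref{signs}~(1) and
Proposition \ref{descent}, $A$ has a model over $E$ on which $G_E$ acts by
lifts, and trivially on $A[3]$. An element of an inertia group at a height $1$
prime of $R'$ acts on $T_3A$ by a sign, by Lemma \ref{signs}~(2). This sign is
$+1$, as one sees on $A[3]$. By (A2), the model has good reduction at all
height $1$ primes of $R'$.

The ring $R'$ and the dimension of $A$ are independent of $X$. So (A3), applied
to $R'$, leaves finitely many possibilities for $A$. Proposition \ref{fibres}
then leaves finitely many for $L_X$, and Proposition \ref{forms} finitely many
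for $X$. \qed

\section{Independence of $\ell$}\label{sec:indep}

The next lemma is known. That the Kuga--Satake construction should yield it was
pointed out by Madapusi Pera (\cite[Remark 4.3]{Mat15}); see also \cite{IM20}
and \cite[Section 5]{Tak20}. Section \ref{sec:ks} gives a proof in a few lines.

\begin{lemma}\label{indep}
Let $K\subset\C$ be a countable field with a discrete valuation of residue
characteristic $p\geq0$. Let $X$ be a K3 surface over $K$, and let
$\ell,\ell'\neq p$ be primes. If $H^2_{\et}(X_{\overline K},\Q_\ell)$ is
unramified, then so is $H^2_{\et}(X_{\overline K},\Q_{\ell'})$.
\end{lemma}

\begin{proof}
Replace $K$ by the fixed field of an inertia group, which is again countable
and discretely valued. Unramified representations of $\Gal(\overline K/K)$ are
now the trivial ones, so $G_K$ acts trivially on $\Z_\ell(1)$, $\Z_{\ell'}(1)$
and $(L_X)_\ell$. Let $(A,\iota)$ be a spin pair for $X_\C$. By Lemma
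\ref{signs}~(2), all lifts act on $T_\ell A$ by $\pm1$. Proposition
\ref{descent}, with $n=\ell^2$, gives a model of $A$ over $K$ on which $G_K$
acts by lifts, trivially on $A[\ell^2]$, and therefore trivially on $T_\ell A$.
By (A2) this model has good reduction, and $G_K$ acts trivially on
$T_{\ell'}A$. By \eqref{eq:lift} and the injectivity of $\iota$, it acts
trivially on $(L_X)_{\ell'}$.
\end{proof}

\section{The main theorem in general form}\label{sec:general}

In the most general statement of \cite{Tak20}, unramifiedness is only required
after the residue field has been made perfect. We allow any algebraic extension
of ramification index $1$. The wild inertia is handled as in that paper, by
inverting the order of a finite linear group.

\begin{theorem}\label{main}
Let $R$ be a normal domain of finite type over $\Z$ whose fraction field $F$
has characteristic $0$. Up to $F$-isomorphism, only finitely many K3 surfaces
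$X$ over $F$ satisfy the following condition.
\begin{itemize}
\item[$(C)$] For each height $1$ prime $\mathfrak p$ of $R$, there are a prime
number $\ell\notin\mathfrak p$ and an algebraic extension $K/F$, with a
discrete valuation extending that of $\mathfrak p$ with ramification index $1$,
such that the representation of $\Gal(\overline F/K)$ on
$H^2_{\et}(X_{\overline F},\Q_\ell)$ is unramified.
\end{itemize}
\end{theorem}

Both $\ell$ and $K$ may depend on $X$ and $\mathfrak p$. Taking $K=F$ gives
Theorem \ref{intro}. Taking for $K$ an extension whose residue field is the
perfection of that of $\mathfrak p$ gives \cite[Theorem 6.1.1]{Tak20}.

\begin{proof}
Inverting a non-zero element of $R$ only weakens $(C)$. So we may assume that
$R$ is smooth over $\Z[1/c]$; note that $3$ divides $c$. Embed $\overline F$ in
$\C$. Let $X$ satisfy $(C)$, and let $\mathfrak p$ be a height $1$ prime, of
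residue characteristic $p\geq0$. By Theorem \ref{three}, it is enough to show
that $V=H^2_{\et}(X_{\overline F},\Z_3)$ is unramified at $\mathfrak p$.

Take $K$ as in $(C)$, and extend its valuation to $\overline F$. Let
$I'\subset I$ be the inertia groups over $K$ and over $F$. By Lemma
\ref{indep}, $I'$ acts trivially on $V$. The wild inertia group
$I_w\subset I$ is trivial if $p=0$, and otherwise is a pro-$p$ group with
$p\nmid c$. Since $\GL_{22}(\Z_3)$ is an extension of a group of order $c$ by a
pro-$3$ group, $I_w$ also acts trivially on $V$.

Finally, let $\pi$ be a uniformizer of $R_{\mathfrak p}$. The fixed field of
$I_w$ is obtained from that of $I$ by adjoining the roots $\pi^{1/m}$, for all
$m$ invertible in the residue field. As $\pi$ is still a uniformizer of the
fixed field of $I'$, the polynomials $T^m-\pi$ are irreducible over that field.
Hence $I'$ maps onto $I/I_w$, and $I=I'I_w$ acts trivially on $V$.
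\end{proof}

\end{document}
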